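# Dark Photons from Meson Photoproduction at the LHeC and FCC-he

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new $U(1)_X$ gauge boson that mixes kinetically with the photon, with strength $\epsilon$, is known as a dark photon $\gamma'$. The existing projection for the LHeC and FCC-he uses its emission in deep inelastic scattering and reaches $\epsilon\simeq2\times10^{-5}$ and $10^{-5}$, respectively. We show that light mesons produced by quasi-real photons are a source about 30 to $10^4$ times more intense. We normalise their rates to HERA data and derive an analytic lower bound on the number of displaced decays. With the earlier detector and background hypotheses, and counting only decays inside the beam pipe, the reach becomes $\epsilon\simeq(2.5\text{–}4.5)\times10^{-6}$ at the LHeC and $(2\text{–}3)\times10^{-6}$ at the FCC-he, for masses from 20 to 850 MeV. A resonance search that uses no displacement and retains the full irreducible background reaches $\epsilon\simeq2\times10^{-4}$ between 20 and 100 MeV. In that range the two searches together leave no gap above $6\times10^{-6}$.

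## 1 Introduction

A hidden sector can communicate with the Standard Model (SM) through only a few renormalisable operators. One is the kinetic mixing of hypercharge with a new Abelian gauge field [1]. If the new symmetry is broken, the result is a massive dark photon that couples to electric charge with a strength reduced by $\epsilon$. We consider the minimal model, in which $\epsilon$ and the mass $m\equiv m_{\gamma'}$ fix both production and decay.

Below one GeV, existing searches leave a gap at intermediate mixing. Resonance searches at NA48/2 [2], BaBar [3] and LHCb [4] exclude mixings above several times $10^{-4}$, while beam dumps exclude long lifetimes. FASER has recently set the leading limits for $m\simeq15$–155 MeV and $\epsilon\simeq10^{-5}$–$10^{-4}$ [5]. Upgrades of LHCb [6,7], Belle II and several fixed-target experiments aim at the remaining region; see Ref. [8] for a review.

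Lepton–hadron colliders can also enter the gap. D'Onofrio, Fischer and Wang [9] studied displaced decays of dark photons radiated in deep inelastic scattering (DIS), with a hadronic transverse momentum above 5 GeV. For $0.01\le m\le0.7$ GeV and no background, they found a reach of about $2\times10^{-5}$ at the LHeC and $10^{-5}$ at the FCC-he. The LHeC design update [10] adopts this projection. Davoudiasl, Marcarelli and Neil [11] later considered coherent scattering on gold at the EIC. They quote gauge couplings down to about $5\times10^{-6}$, which for a coupling $e\epsilon$ means $\epsilon\simeq2\times10^{-5}$. With an additional far-backward detector they reach the equivalent of $\epsilon\simeq3\times10^{-6}$, and masses up to 0.5 GeV. A related study exists for the EicC [12].

All of these projections rely on bremsstrahlung. Most hadronic events at an $ep$ collider, however, are soft collisions of a quasi-real photon with the proton, and each contains several neutral mesons. Meson decays are a well-known source of dark photons [13], used for example by PHENIX [14], and so is vector-meson mixing [7]. Invisible meson decays have recently been studied for the EIC [15]. To our knowledge these sources have not been evaluated for visible dark photons at the LHeC or FCC-he.

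We do so here with the machine parameters of Ref. [9]: 60 GeV electrons collide with 7 TeV protons for 1 ab$^{-1}$ at the LHeC, and with 50 TeV protons for 3 ab$^{-1}$ at the FCC-he. The calculation is analytic apart from a few one-dimensional quadratures. Its inequalities hold within a production model that we state explicitly. Detector performance and reducible backgrounds enter as hypotheses, and we have not simulated them.

## 2 The model

Once the kinetic terms are diagonal, a dark photon much lighter than the $Z$ boson interacts through

$$
\mathcal L_{\rm int}=-\epsilon e\,A'_\mu\sum_f q_f\,\bar f\gamma^\mu f. \tag{1}
$$

For $m\gg m_e$ its total width is $\Gamma=\alpha\epsilon^2mN_f/3$, so that

$$
c\tau=\frac{81.1\ {\rm mm}}{N_f}\left(\frac{10^{-6}}{\epsilon}\right)^2\frac{\rm GeV}{m},
\qquad
N_f=1+\Big(1+\frac{2m_\mu^2}{m^2}\Big)\sqrt{1-\frac{4m_\mu^2}{m^2}}+R_{\rm had}(m). \tag{2}
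$$

The muon term is present only above threshold, and $R_{\rm had}$ is the measured hadronic ratio in $e^+e^-$ annihilation [16]. We consider $m\le0.85$ GeV and leave out the narrow $\omega$ peak. The channels $e^+e^-$, $\mu^+\mu^-$ and $\pi^+\pi^-$ then saturate the width to within a few per cent, and we neglect the remainder.

A dark photon and a virtual photon of the same mass couple to the same current. In any process their production rates are therefore related by [17,7]

$$
\sigma(\gamma')=\epsilon^2\,\frac{3\pi m^2}{\alpha}\,\frac{d\sigma(\gamma^*\to e^+e^-)}{dm^2}. \tag{3}
$$

Inserting the Dalitz spectra [18] gives, for $\mathcal P=\pi^0,\eta$,

$$
\begin{aligned}
{\rm BR}(\mathcal P\to\gamma\gamma')&=2\epsilon^2\,{\rm BR}(\mathcal P\to\gamma\gamma)\,(1-m^2/m_{\mathcal P}^2)^3\,|F_{\mathcal P}|^2,\\
{\rm BR}(\omega\to\pi^0\gamma')&=\epsilon^2\,{\rm BR}(\omega\to\pi^0\gamma)\,[k^*(m)/k^*(0)]^3\,|F_\omega|^2,
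\end{aligned} \tag{4}
$$

where $k^*$ is the decay momentum in the meson rest frame. The SM branching ratios for $\pi^0$, $\eta$ and $\omega$ are 0.988, 0.394 and 0.083 [16]. We set $F_{\pi^0}=1$. For the other two we use $F=(1-m^2/\Lambda^2)^{-1}$, with the measured $\Lambda_\eta^{-2}=1.93$ GeV$^{-2}$ and $\Lambda_\omega^{-2}=2.22$ GeV$^{-2}$ [19].

Applied to $\rho^0\to e^+e^-$ with vector-meson dominance, Eq. (3) gives the number of dark photons per $\rho^0$,

$$
\epsilon^2\,\frac{3\Gamma(\rho^0\to e^+e^-)}{\alpha m_\rho}\,
\frac{m_\rho^4}{(m^2-m_\rho^2)^2+m_\rho^2\Gamma_\rho^2}. \tag{5}
$$

The first fraction equals $3.73\times10^{-3}$, and we take $m_\rho=0.775$ GeV and $\Gamma_\rho=0.149$ GeV. The line shape is model dependent far from the peak, so we use Eq. (5) only for $0.6\le m\le0.85$ GeV.

## 3 Analysis and results

The production process is $ep\to eX$ at small photon virtuality, followed by the decay or mixing of a meson in $X$. The flux of photons with a fraction $z$ of the electron energy is [20]

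$$
f_\gamma(z)=\frac{\alpha}{2\pi z}\left\{[1+(1-z)^2]\ln\frac{Q^2_{\max}(1-z)}{m_e^2z^2}-2(1-z)\right\}. \tag{6}
$$

We take $Q^2_{\max}=0.01$ GeV$^2$, as in the measurement that fixes our normalisation.

That measurement is by H1 [21], with 920 GeV protons and a mean $\gamma p$ energy of 210 GeV, corresponding to $E_\gamma=12$ GeV. For transverse momentum $P_T>0.5$ GeV and laboratory rapidity $|y_H|<1$, H1 found

$$
\sigma(\gamma p\to\rho^0X)=25.6\pm1.8\pm2.7\ \mu{\rm b}. \tag{7}
$$

The distribution is flat in rapidity. For a meson of mass $M$, write $m_T=(M^2+P_T^2)^{1/2}$ and $K=m_T-M$. The H1 parametrisation of the spectrum, normalised to one in the $\mathbf P_T$ plane, is

$$
f(\mathbf P_T)=\frac{C}{2\pi}\Big(1+\frac K{E_0}\Big)^{-n},\qquad
C=\frac{(n-1)(n-2)}{E_0[E_0+(n-2)M]},\qquad n=6.7. \tag{8}
$$

The fraction of mesons above a given $P_T$ is then

$$
S(P_T)=\Big(1+\frac K{E_0}\Big)^{1-n}\left[1+\frac{(n-1)K}{E_0+(n-2)M}\right]. \tag{9}
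$$

For the $\rho^0$, with $E_0=1.0$ GeV, this gives $S(0.5\ {\rm GeV})=0.54$ and hence $d\sigma/dy=23.7\ \mu$b.

For the other mesons we use the ratios

$$
\pi^0:\eta:\omega:\rho^0=5:0.4:1:1. \tag{10}
$$

They follow from $\rho^0/\pi\simeq0.18$ in $pp$ collisions at a similar energy [22], from $\eta/\pi^0\simeq0.08$ [23], and from $\omega/\rho^0\simeq1$ [21,23]. For pions we take the softer value $E_0=0.65$ GeV, which reproduces their mean $P_T$ of about 0.35 GeV [22]. For all other sources we keep $E_0=1.0$ GeV, with $M=m$ in the case of mixing. Vector mesons are taken to be unpolarised.

One assumption carries these rates to higher energy. Inclusive spectra depend on the rapidity distances to the two beams [24], and we assume that they do not decrease when either distance grows. This agrees with the observed rise of central multiplicities with energy. We use the HERA spectra, without any growth, in the region

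$$
0.03<z<0.8,\qquad -1-\ln(5z)<y<2.4, \tag{11}
$$

where positive $y$ is the proton direction, and we discard all other mesons.

Every point of this region is at least as far from both beams as some measured point. Indeed, $5z=E_\gamma/(12\ {\rm GeV})$ and $\ln(7000/920)=2.03$, so the requirement at the LHeC is $y-2.03\le y_H\le y+\ln(5z)$. Throughout (11) this interval is non-empty and meets $[-1,1]$. At the FCC-he the interval is wider.

The flux integrated over (11) is

$$
\Phi=\int_{0.03}^{0.8}dz\,f_\gamma(z)\,[3.4+\ln(5z)]=0.237,
\qquad \int_{0.03}^{0.8}dz\,f_\gamma(z)=0.0832. \tag{12}
$$

Both values follow from Simpson's rule in $\ln z$, with ordinates $2\pi zf_\gamma/\alpha=32.1,\ 27.8,\ 22.5,\ 16.0,\ 9.4$. The normalised rapidity density of the mesons is thus at most $g=0.0832/0.237=0.351$.

The $ep$ cross sections are 28 $\mu$b for $\pi^0$, 2.2 $\mu$b for $\eta$, and 5.6 $\mu$b each for $\omega$ and $\rho^0$. Multiplying by Eqs. (4) and (5) gives dark photon cross sections $\epsilon^2\sigma_i$, which are listed in Table 1. For comparison, the DIS reach of Ref. [9] corresponds to an effective $\sigma/\epsilon^2\simeq2.3/[1\,{\rm ab}^{-1}(2\times10^{-5})^2]\simeq0.006\ \mu$b.

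| $m$ [GeV] | $\sigma_{\pi^0}$ | $\sigma_\eta$ | $\sigma_\omega$ | $\sigma_{\rho}$ | $N_f$ |
|---|---|---|---|---|---|
| 0.02 | 51.7 | 1.73 | 0.46 | – | 1 |
| 0.05 | 35.5 | 1.70 | 0.46 | – | 1 |
| 0.10 | 5.08 | 1.62 | 0.46 | – | 1 |
| 0.20 | – | 1.32 | 0.45 | – | 1 |
| 0.30 | – | 0.87 | 0.43 | – | 1.9 |
| 0.40 | – | 0.37 | 0.40 | – | 2.2 |
| 0.50 | – | 0.03 | 0.36 | – | 2.6 |
| 0.60 | – | – | 0.267 | 0.106 | 3.6 |
| 0.65 | – | – | – | 0.167 | 5.0 |
| 0.70 | – | – | – | 0.295 | 7.8 |
| 0.85 | – | – | – | 0.267 | 5.5 |

*Table 1: Dark photon cross sections divided by $\epsilon^2$, in $\mu$b, from mesons in the region (11). The last column is the width factor of Eq. (2).*

The signal is a pair of opposite charges from a secondary vertex. The accompanying hadrons locate the primary vertex. As in Ref. [9], we require a displacement above $d=200\ \mu$m and track pseudorapidities $|\eta|<4.7$, with no momentum threshold. That work placed no upper limit on the displacement. At our smaller mixings this would count decays far outside the detector, so we also require a transverse decay radius below the beam-pipe radius $R=22$ mm.

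This requirement removes correctly reconstructed photon conversions. The remaining backgrounds include mismeasured prompt pairs, charm decays, $K_S\to\pi^+\pi^-$, and Dalitz decays of pions from strange hadrons. Pointing to the primary vertex, the pair mass and particle identification all help to suppress them. To compare with Ref. [9], we adopt its hypotheses of zero or 100 surviving events. We later give a result that uses neither.

The expected number of selected decays for a luminosity $\mathcal L$ satisfies

$$
N_{\rm dv}\ \ge\ 0.94\,\mathcal L\,\epsilon^2\sum_i\sigma_i\,
\frac{e^{-\ell_{0,i}/c\tau}}{1+c\tau/\ell_{1,i}}, \tag{13}
$$

where

$$
(\ell_0,\ell_1)=
\begin{cases}
(0.17,\ 56.9\,m/{\rm GeV})\ {\rm mm} & \text{for } \pi^0,\\
(0.31,\ 25.6\,m/{\rm GeV})\ {\rm mm} & \text{for } \eta,\ \omega,\ \rho^0.
\end{cases} \tag{14}
$$

To derive this, we use light-cone momenta $p^+=E+p_z$. The dark photon momentum is related to that of its parent by

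$$
k^+=xP^+,\qquad \mathbf k_T=x\mathbf P_T+\mathbf q. \tag{15}
$$

The variables $x$ and $\mathbf q$ can be evaluated in the parent rest frame. They are independent of $\mathbf P_T$ and $y$ because the parent is unpolarised. Let $E^*$ be the dark photon energy in that frame. Then $|\mathbf q|\le k^*$, and $x$ is uniform between $x_\pm=(E^*\pm k^*)/M$. Hence

$$
\langle x\rangle=\frac{E^*}{M},\qquad \langle x^{-2}\rangle=\frac1{x_+x_-}=\frac{M^2}{m^2}. \tag{16}
$$

Mixing is the special case $x=1$, $\mathbf q=0$. We need three consequences of these relations.

*First, the mean transverse momentum is bounded.* For decays, Eq. (15) and $E^*+k^*\le M$ give

$$
\langle k_T\rangle\le\frac{E^*}{M}\langle P_T\rangle+k^*\le\max(\langle P_T\rangle,M).
$$

For mixing, $k_T=P_T$. By concavity $\langle P_T\rangle\le[(M+\langle K\rangle)^2-M^2]^{1/2}$, and integrating Eq. (9) over $K$ gives

$$
\langle K\rangle=\frac{E_0}{n-2}+\frac{(n-1)E_0^2}{(n-2)(n-3)[E_0+(n-2)M]}.
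$$

Thus $\langle P_T\rangle<0.36$ GeV for pions and $\langle P_T\rangle<0.75$ GeV for the other sources. It follows that

$$
\langle k_T\rangle\le\bar k,\qquad \bar k=0.36\ {\rm GeV}\ (\pi^0),\quad 0.80\ {\rm GeV}\ (\text{others}). \tag{17}
$$

*Second, few dark photons are slow.* The dark photon rapidity $y'$ equals $y$ plus a shift that is independent of $y$. Its joint density in $(\mathbf k_T,y')$ is therefore at most $g\langle x^{-2}\rangle f(0)$. Set $\mathbf u=\mathbf k/m$, so that $d^2k_T\,dy'=m^2d^3u/\sqrt{1+u^2}$. By Eq. (16), the density of $\mathbf u$ is at most $\nu=gCM^2/2\pi$.

Among densities bounded by $\nu$, the mean of $1/u$ is largest for a uniformly filled ball about the origin. We have $CM^2=0.585$ for pions and $CM^2\le3.88$ otherwise, so

$$
\Big\langle\frac m{|\mathbf k|}\Big\rangle\le\frac32\Big(\frac{4\pi\nu}3\Big)^{1/3}\le\xi,
\qquad \xi=0.78\ (\pi^0),\quad1.455\ (\text{others}). \tag{18}
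$$

*Third, at least 94% of the pairs lie in the angular acceptance.* A track with a fraction $\zeta$ of $P^+$ has $\mathbf p_T=\zeta(\mathbf P_T-\mathbf a)$, where $\mathbf a$ depends only on rest-frame variables. Since $p_z\le p^+/2$, the condition $\eta>4.7$ implies

$$
|\mathbf P_T-\mathbf a|<\delta\,m_T(\mathbf P_T),\qquad \delta=\frac{e^y}{2\sinh4.7}\le0.1003.
$$

The gradient of $m_T$ has length at most one. On this set $m_T$ therefore lies between $m_T(\mathbf a)/(1+\delta)$ and $m_T(\mathbf a)/(1-\delta)$, and the area of the set is at most $\pi\delta^2m_T^2(\mathbf a)/(1-\delta)^2$.

Moreover $\pi m_T^2f\le1.94$. Its maximum is 0.34 for pions, and $CM^2/2$, attained at $P_T=0$, for the other sources. The probability of losing the track is thus at most $1.94\,\delta^2(1+\delta)^2/(1-\delta)^2$. Adding the backward loss, for which $y\to-y$, gives less than 0.03. For two tracks the loss is less than 0.06.

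We now combine these results. A decay is selected if its proper length lies between $dm/|\mathbf k|$ and $Rm/k_T$. This interval is at least $(R-d)m/k_T$ long. Using $1-e^{-t}\ge t/(1+t)$, its probability obeys

$$
P_{\rm dv}\ge\exp\left[-\frac{dm}{|\mathbf k|\,c\tau}-\ln\Big(1+\frac{k_T\,c\tau}{(R-d)m}\Big)\right]. \tag{19}
$$

Restricting to accepted pairs raises the means in Eqs. (17) and (18) by at most a factor $1/0.94$. The exponential is convex and the logarithm is concave, so by Jensen's inequality we may insert these means into Eq. (19). This gives Eq. (13) with $\ell_0=d\xi/0.94$ and $\ell_1=0.94(R-d)m/\bar k$, which are the values in Eq. (14).

Following Ref. [9], an exclusion at 90% confidence level (CL) requires 2.3 signal events for a background $B=0$, and 14.1 for $B=100$. Table 2 shows where Eq. (13) reaches these values. For example, at the LHeC with $m=0.3$ GeV and $\epsilon=2.65\times10^{-6}$, one has $\mathcal L\epsilon^2\sum\sigma_i=9.1$, $c\tau=20.3$ mm and $\ell_1=7.7$ mm, which gives 2.3 events.

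| $m$ [GeV] | LHeC, $B=0$ (interval) | LHeC, $B=100$ | FCC-he, $B=0$ | FCC-he, $B=100$ |
|---|---|---|---|---|
| 0.02 | 3.6 – 620 | 5.7 | 2.7 | 4.3 |
| 0.05 | 2.5 – 370 | 3.9 | 1.9 | 3.0 |
| 0.10 | 2.8 – 240 | 4.5 | 2.1 | 3.4 |
| 0.20 | 3.4 – 110 | 5.6 | 2.5 | 4.1 |
| 0.30 | 2.6 – 59 | 4.7 | 1.9 | 3.3 |
| 0.40 | 2.7 – 44 | 5.3 | 1.9 | 3.4 |
| 0.50 | 3.1 – 32 | 7.4 | 2.1 | 4.2 |
| 0.60 | 3.0 – 23 | 9 | 1.9 | 4.2 |
| 0.65 | 4.5 – 15 | – | 2.6 | – |
| 0.70 | 3.4 – 11 | – | 1.9 | 6 |
| 0.85 | 3.5 – 13 | – | 2.0 | 6 |
| DIS [9], $m\le0.7$ | from about 20 | | about 10 | |

*Table 2: Sensitivity to $\epsilon$ at 90% CL, in units of $10^{-6}$, for full reconstruction efficiency. The last three columns give the lower end of the interval. An entry with only a dash means that the bound (13) does not reach the required number of events.*

Under the same background hypothesis, the LHeC reach improves on the DIS value by a factor of 4 to 8 in $\epsilon$, and the FCC-he reach by a factor of about 4 to 5. This holds despite our added beam-pipe requirement. At $m=0.3$ GeV and $\epsilon=2\times10^{-5}$, the edge of the DIS sensitivity, Eq. (13) gives about 200 events at the LHeC. An efficiency of 20% without background requires 11.5 decays, so the $B=100$ columns also cover that case.

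The results depend moderately on the hadronic input. Halving all cross sections moves the background-free LHeC limit to $3.3\times10^{-6}$ at 0.3 GeV and to $6\times10^{-6}$ at 0.7 GeV. On the other hand, we have omitted all mesons outside the region (11), larger photon virtualities, diffraction, $\eta'$ decays and bremsstrahlung, each of which adds signal.

Pion pairs are the most difficult final state, particularly near the $K_S$ mass. If only leptons are used, Eq. (13) is multiplied by $1-R_{\rm had}/N_f$. Without background, the LHeC then still reaches $4\times10^{-6}$ at 0.6 GeV. At 0.7 and 0.85 GeV the bound gives sensitivity only at the FCC-he, down to about $4\times10^{-6}$ and $3\times10^{-6}$.

The background hypotheses are more demanding here than in DIS, because the prompt continuum grows with the signal. By Eq. (3), a 25 MeV window at 0.3 GeV contains about $2\times10^8$ prompt $e^+e^-$ pairs at the LHeC. Reaching $B=100$ thus requires a rejection factor above $10^6$. The events also lack a hard trigger object and would have to be selected from a continuous readout.

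We therefore also consider a search for an $e^+e^-$ mass peak that makes no use of the displacement. Since it needs good momentum resolution, we require $p_T>p_0=100$ MeV for both tracks.

The acceptance of this cut can be bounded for any dark photon polarisation. Go to the frame with $y'=0$ and then boost along $\mathbf k_T$ to the rest frame. Let $v$ be the cosine of the decay angle relative to this axis. Neglecting $m_e$, the laboratory momenta of the leptons along $\mathbf k_T$ are $(k_T\pm v\sqrt{k_T^2+m^2})/2$. Both tracks therefore pass if

$$
|v|<v_0=\frac{k_T-2p_0}{\sqrt{k_T^2+m^2}}.
$$

The density of $v$ is a convex combination of $\frac38(1+v^2)$ and $\frac34(1-v^2)$. The first gives the smaller probability for $|v|<v_0$. For $k_T>2p_0$ the acceptance is thus at least $h(k_T)=(3v_0+v_0^3)/4$, which increases with $k_T$.

Next we bound the $k_T$ spectrum. For a radially decreasing density, a disc centred at the origin has at least the probability of any translate of it [25]. Dropping $\mathbf q$ in Eq. (15) can therefore only reduce the probability of $k_T>k$. In $\pi^0$ and $\eta$ decays $x$ is uniform on $[m^2/M^2,1]$, and extending this range to $[0,1]$ reduces it again. Hence

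$$
{\rm Prob}(k_T>k)\ge G(k)=\int_0^1dx\,S(k/x),\qquad
A\ge\sum_{j=1}^3(h_j-h_{j-1})\,G(k_j). \tag{20}
$$

Here $A$ is the overall acceptance, $h_j=h(k_j)$, $h_0=0$, and we choose $k_j=0.3,\ 0.4,\ 0.6$ GeV.

The five-point Simpson rule gives $G(k_j)=0.159,\ 0.095,\ 0.038$ for pions and $0.352,\ 0.246,\ 0.123$ for the $\eta$. The weights decrease with mass. At $m=0.1$ GeV they are $h_j=0.245,\ 0.392,\ 0.564$, and at 0.2 GeV they are $0.213,\ 0.358,\ 0.538$. We may therefore use $A_{\pi^0}=0.058$ up to 0.1 GeV and $A_\eta=0.13$ up to 0.2 GeV. We omit the $\omega$.

These tracks are automatically inside the angular acceptance. In the frame where the parent has zero rapidity they have $|p_z|\le M/2$, so $|\eta|\le2.4+{\rm arsinh}(m_\eta/2p_0)<4.2$.

Decays outside the beam pipe are rare at the mixings relevant here. Since $e^{-t}\le4e^{-2}/t^2$, their fraction is at most $0.55\,\langle k_T^2\rangle(c\tau/mR)^2$. For the dominant $\pi^0$ source at $m=20$ MeV, $\langle k_T^2\rangle\simeq0.08$ GeV$^2$, and the fraction is below 0.004 at the LHeC limit found below. It falls rapidly with mass. The effect on the limits is at most a few per cent, and we neglect it.

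For a Gaussian mass resolution $\sigma_m$, a window of $\pm1.4\sigma_m$ contains 84% of the signal. Let $\sigma_{\rm acc}=\sum_iA_i\sigma_i$, and let $\kappa$ be the ratio of the total background to the irreducible continuum. Below the dimuon threshold, Eq. (3) gives

$$
N_S=0.84\,\epsilon^2\mathcal L\sigma_{\rm acc},\qquad
N_B=\kappa\,\frac{2\alpha}{3\pi}\,\frac{2.8\sigma_m}{m}\,\mathcal L\sigma_{\rm acc}. \tag{21}
$$

The expected 90% CL limit, $N_S=1.64\sqrt{N_B}$, is then

$$
\epsilon^2=0.129\left(\frac{\kappa\,\sigma_m/m}{\mathcal L\,\sigma_{\rm acc}}\right)^{1/2}. \tag{22}
$$

For Table 3 we assume $\sigma_m=\max(2\ {\rm MeV},0.03\,m)$. To allow for combinatorial and misidentified pairs we take $\kappa=2$ below the pion mass and $\kappa=10$ above it. The limit on $\epsilon$ depends only on the fourth root of these choices and of the efficiency. It is a statistical limit, and it presupposes electron identification at low momentum and a continuum that is smooth at the $10^{-5}$ level.

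| $m$ [GeV] | 0.02 | 0.05 | 0.10 | 0.20 |
|---|---|---|---|---|
| $\sigma_{\rm acc}$ [$\mu$b] | 3.2 | 2.3 | 0.51 | 0.17 |
| LHeC, $\epsilon/10^{-4}$ | 1.8 | 1.6 | 2.1 | 4.1 |
| FCC-he, $\epsilon/10^{-4}$ | 1.4 | 1.2 | 1.6 | 3.1 |

*Table 3: Sensitivity of the resonance search at 90% CL, without any displacement requirement.*

Between 20 and 100 MeV these values are at least a factor of two below the NA48/2 and BaBar limits [2,3]. They also overlap the displaced search. The least favourable mass is 100 MeV, where the pion term of Eq. (13) still gives 19 events at the LHeC resonance limit $\epsilon=2.1\times10^{-4}$, more than the 14.1 required.

There is no hole at intermediate mixing. Every term of Eq. (13) increases with $\epsilon$ while $c\tau>0.31$ mm, and at that lifetime the pion term alone gives thousands of events. Its logarithm is concave in $\ln\epsilon$, so it stays above 14.1 from there to the resonance limit. Even with $B=100$, the LHeC therefore covers all mixings above $6\times10^{-6}$ in this mass range, including the whole interval between FASER and the existing resonance searches.

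Above 0.2 GeV, Table 2 extends past the masses excluded by FASER [5]. It improves on the baseline EIC projection [11] by a factor of about five in $\epsilon$. Without an additional detector it matches the best mixing quoted for the far-backward EIC option, and it extends the mass range from 0.5 to 0.85 GeV. This comparison is approximate, since Ref. [11] uses 95% CL, electron pairs only and an impact-parameter criterion. The projections for the LHCb upgrades [6,7] and for future fixed-target experiments [8] overlap our region, and we do not claim to surpass them.

## 4 Conclusions

Photoproduced mesons yield about 30 to $10^4$ times more sub-GeV dark photons at the LHeC and FCC-he than the DIS process on which the existing projection rests. Starting from HERA spectra, we derived a closed-form lower bound on the number of displaced decays inside the beam pipe.

Under the zero-background hypothesis of Ref. [9], the reach improves from about $2\times10^{-5}$ to $(2.5\text{–}4.5)\times10^{-6}$ at the LHeC, and from about $10^{-5}$ to $(2\text{–}3)\times10^{-6}$ at the FCC-he. This applies for masses from 20 to 850 MeV, away from the $\omega$ peak. A resonance search in the same sample reaches about $2\times10^{-4}$ between 20 and 100 MeV. Together the two searches would close the gap between the present short- and long-lifetime limits in that range.

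Whether the assumed background rejection can be achieved must be settled by a detector simulation. The size of the gain gives a reason to include continuous readout and low-momentum lepton identification in the design of both experiments.
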